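\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}

\title[Distance Estimates for Mixed Period Maps]{A Short Proof of the Distance
Estimates for Degenerations of Mixed Hodge Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimates of Hayama and Pearlstein for the
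distance from an admissible period map to its nilpotent orbit. An inequality
for split orbits in one variable and an induction on the number of variables
replace the relative compactness theorem and the mixed $SL_2$-orbit theorem.
The proof gives the strong estimate in the twisted metric for every admissible
variation, and hence in the standard metric for normal functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to S$ be a family of complex algebraic varieties. Over a Zariski open
subset of $S$, the cohomology of the fibers forms a variation of
graded-polarized mixed Hodge structure which is admissible in the sense
of~\cite{SZ,Ka}. Up to blowing up and finite covers, its local model at
infinity is an admissible variation $\mathcal V\to\Delta^{*r}$ with unipotent
monodromy $e^{N_1},\dots,e^{N_r}$. Put $s_j=e^{2\pi iz_j}$, $z_j=x_j+iy_j$ and
$N(z)=\sum_j z_jN_j$. The period map of $\mathcal V$ lifts to a map $F(z)$
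from a product of upper half-planes to a classifying space $\M$, and
\begin{equation}\label{eq:psi}
   F(z)=e^{N(z)}.\psi(s)
\end{equation}
where $\psi$ is holomorphic on all of $\Delta^r$. Replacing $\psi(s)$ by
$F_\infty=\psi(0)$ gives the nilpotent orbit $\theta(z)=e^{N(z)}.F_\infty$.

For pure variations, Schmid~\cite{S} bounded the distance from $F(z)$ to
$\theta(z)$. Deligne \cite[\S1]{CKS} sharpened the bound to a multiple of
$\sum_j y_j^\beta e^{-2\pi y_j}$, which tends to zero whatever the relative
rates at which the $y_j$ tend to infinity. This is called the strong distance
estimate.

The mixed case was treated by Pearlstein~\cite{P1} in one variable and by
Hayama and Pearlstein~\cite{HP} in general. They use two metrics on $\M$, both
recalled in section 2. The standard metric has distance $d$. The twisted
metric, with distance $d_\tau$, is obtained from it by means of a function
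$\tau\geq1$ which measures the failure of a mixed Hodge structure to split
over $\RR$. Let $L$ be the length of the weight filtration, so that $L-1$ is
the difference between the extreme weights.

\begin{thm}\label{thm:main}
Let $\mathcal V\to\Delta^{*r}$ be an admissible variation of graded-polarized
mixed Hodge structure with unipotent monodromy. There are constants $\alpha$,
$\beta$, $K$ such that, whenever $y_1,\dots,y_r\geq\alpha$,
\begin{itemize}
\item[(a)] $d_\tau(F(z),\theta(z))\leq K\sum_j y_j^\beta e^{-2\pi y_j}$;
\item[(b)] $d(F(z),\theta(z))\leq
            K(\max_j y_j)^{(L-1)/2}\sum_j y_j^\beta e^{-2\pi y_j}$;
\item[(c)] $d(F(z),\theta(z))\leq K\sum_j y_j^\beta e^{-2\pi y_j}$ if
$\mathcal V$ is unipotent, i.e.\ if the variations $\gr^W_w\mathcal V$ are
constant.
\end{itemize}
\end{thm}

Parts (b) and (c) are the results of \cite[\S3 and \S4.3]{HP}. Part (a) appears
in \cite[\S4.2]{HP} under two more hypotheses: that the $x_j$ are bounded and
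that $\theta$ is asymptotically non-split. Those proofs rest on the relative
compactness theorem of Brosnan and Pearlstein \cite[\S7]{BP}, and with it on
the commuting gradings of a Deligne system. The proof of (a) also uses the
several variable mixed $SL_2$-orbit theorem of Kato, Nakayama and
Usui~\cite{KNU}.

We use none of these results. Our input is the existence of the limit mixed
Hodge structure and the standard properties of its splitting, listed in
\S\ref{ss:input}; these are also presupposed in~\cite{HP}. The point of the
proof is to estimate the twisted norm itself, without looking for a model of
the period map in several variables. In section 2 we observe that, up to
rescaling, a point of $\M$ can always be moved into one compact set. In section
3 we show that along a nilpotent orbit with $y_1\geq\dots\geq y_r$, an
endomorphism which commutes with $N_1,\dots,N_{j-1}$ has twisted norm at most
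a power of $y_j$. In section 4 we integrate this bound along a single path, and
obtain all three parts of Theorem~\ref{thm:main}.

\begin{rem}
Several ingredients are borrowed. The passage from $\theta$ to $F$ one variable
at a time, based on Lemma~\ref{lem:commute}, follows \cite{CK2} and~\cite{HP}.
The use of $(-1,-1)$-morphisms for part (c) is from~\cite{HP}. Rescaling by a
grading goes back to~\cite{S}; see also \cite{CK2,P1,BP,SS}. Norms twisted by
a parameter occur in \cite[\S12]{KNU}. Our induction, which splits the limit
and then freezes one variable, is modeled on the construction of the
$SL_2$-orbit in \cite[\S4]{CKS}. What we add is the uniform inequality of
Lemma~\ref{lem:split}, which lets that induction run directly on the twisted
norm.
\end{rem}

\begin{rem}
For the standard metric, monodromy invariant vectors can have unbounded norm
even in one variable~\cite{PP}. The twist is therefore essential in section 3.
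Classes of variations for which these vectors have bounded standard norm are
given in \cite{P2,PP}.
\end{rem}

\section*{Applications}

\subsection*{Normal Functions}
If $L\leq2$ then $\tau=1$, and the two metrics agree. Thus
Theorem~\ref{thm:main}(a) contains Deligne's estimate, and it shows that
admissible normal functions satisfy the strong estimate for the standard
metric. A remark in the introduction of~\cite{HP} singles out the latter case
as one to which Deligne's argument does not seem to carry over.

\subsection*{Biextensions}
The proof also gives $\tau(F(z))\leq K\max_j y_j$. In section 5 we deduce from
this the theorem of~\cite{HP} on the local integrability of the biextension
metric.

\section*{Notations and conventions}
\begin{itemize}
\item $V$ is a finite dimensional real vector space with an increasing
filtration $W$ of length $L$, and $\ell=(L-1)/2$.
\item $\gl=\gl(V_\CC)$. Filtrations of $V_\CC$ induce filtrations of $\gl$,
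denoted by the same letters. We fix a norm $\|\cdot\|_o$ on $\gl$.
\item $t^Y=\exp(\log(t)Y)$ for $t>0$.
\item $C$ is a positive constant which may change from line to line.
\end{itemize}

\section{Metrics}

\subsection{Classifying Spaces}
Fix Hodge numbers and polarizing forms on the spaces $\gr^W_w$. Let $\M$ be the
space of filtrations $F$ such that $(F,W)$ is a graded-polarized mixed Hodge
structure with these data. For $A=\RR,\CC$, let $G_A$ be the group of
automorphisms of $V_A$ preserving $W$ and the forms, and $\fg_A$ its Lie
algebra. Then $\M$ is open in a homogeneous space $\check\M$ of $G_\CC$.

We recall some linear algebra from \cite[\S2]{CKS} and \cite[\S2]{P2}. A point
$F\in\M$ has a Deligne bigrading $V_\CC=\bigoplus I^{p,q}$. It splits $F$ and
$W$, is functorial, varies continuously with $F$, and satisfies
\begin{equation}\label{eq:conj}
   \overline{I^{q,p}}\subseteq I^{p,q}+W_{p+q-2}.
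\end{equation}
It induces bigradings of $\gl$ and $\fg_\CC$, and we put
$\Lambda_F=\bigoplus_{p,q<0}\fg^{p,q}$. An element $g\in\exp\Lambda_F$ carries
the bigrading of $F$ to that of $g.F$. The point $F$ is \emph{split} if
$\overline{I^{q,p}}=I^{p,q}$, and $G_\RR$ is transitive on the split points.

\subsection{Standard Metric}
The bigrading identifies $V_\CC$ with $\gr^W V_\CC$, and so transfers the Hodge
norm to a norm $\|\cdot\|_F$ on $V_\CC$. On $\gl$ we put
$\|X\|_F^2=\Tr(XX^*)$. The standard metric is the restriction of this norm to
$T_F\M\cong\bigoplus_{p<0}\fg^{p,q}$. If $g$ belongs to $G_\RR$ or to
$\exp\Lambda_F$, it respects the bigradings and the Hodge norms on $\gr^W$, so
$g:T_F\M\to T_{g.F}\M$ is an isometry.

\subsection{Twisted Metric}
For $\lambda>0$, multiply the norm on $I^{p,q}$ by $\lambda^{(p+q)/2}$. The
induced norm on $\gl$ is
\[
   \|X\|_{F,\lambda}^2=\sum_k\lambda^k\|X^{(k)}\|_F^2,\qquad
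   X^{(k)}=\sum_{p+q=k}X^{p,q}.
\]
For $X\in\fg_\CC$ only the weights $-2\ell\leq k\leq0$ occur, and hence
\begin{equation}\label{eq:compare}
   \|X\|_{F,\lambda}\leq\max(1,\mu/\lambda)^{\ell}\,\|X\|_{F,\mu}
   \qquad(\lambda,\mu>0).
\end{equation}

Let $\epsilon=\epsilon(F)\in\Lambda_F$ define the canonical splitting of
\cite{CKS,KNU}. We need only know that $e^{-\epsilon}.F$ is split, that
$\epsilon$ is continuous, and that $\epsilon(g.F)=\Ad(g)\epsilon(F)$ for real
$g$ preserving $W$. Put
\[
   \sigma(F)=\sum_{p,q<0}\|\epsilon^{p,q}\|_F^{-2/(p+q)},\qquad
   \tau(F)=1+\sigma(F),\qquad |X|_F=\|X\|_{F,\tau(F)}.
\]
The twisted metric of~\cite{HP} is the restriction of $|\cdot|_F$ to $T_F\M$.
The tangent vector at $F$ generated by $X\in\fg_\CC$ is an orthogonal
projection of $X$. So its twisted length is at most $|X|_F$, and by
\eqref{eq:compare} its standard length is at most $\tau(F)^\ell|X|_F$.

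Call $g\in GL(V)$ a \emph{similitude of ratio} $t>0$ if it preserves $W$ and
$t^{w/2}\gr^W_w(g)$ preserves the polarizing form for every $w$. For example,
$t^{-E/2}$ is one if $E$ is a real grading of $W$. Such a $g$ is real,
preserves $\M$ and normalizes $\fg_\RR$. It sends $v\in I^{p,q}$ to a vector of
type $(p,q)$ for $g.F$ with $\|gv\|_{g.F}=t^{-(p+q)/2}\|v\|_F$. Therefore
\begin{equation}\label{eq:scale}
   \|\Ad(g)X\|_{g.F,\,t\lambda}=\|X\|_{F,\lambda},\qquad
   \sigma(g.F)=t\,\sigma(F).
\end{equation}

\begin{lem}\label{lem:compact}
There is a compact set $\K\subseteq\M$ such that, if $\lambda>0$ and
$\lambda\geq\sigma(F)$, some similitude of ratio $1/\lambda$ moves $F$ into
$\K$.
\end{lem}
\begin{proof}
Fix a split point $F_o$. Applying a similitude of ratio $1/\lambda$ and then an
element of $G_\RR$, we arrange that $\sigma(F)\leq1$ and $e^{-\epsilon}.F=F_o$.
The map $e^{-\epsilon}$ respects the bigradings and standard norms and commutes
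with $\epsilon$. Hence $\epsilon\in\Lambda_{F_o}$ and
$\|\epsilon\|_{F_o}=\|\epsilon\|_F$. Since each $\|\epsilon^{p,q}\|_F\leq1$, we
can take $\K=\exp(B).F_o$ for a fixed closed ball $B\subseteq\Lambda_{F_o}$.
\end{proof}

\begin{cor}\label{cor:perturb}
There is a constant $c>0$ with the following property. Let $a\geq1$, $F\in\M$
and $X\in\fg_\CC$ satisfy $\|X\|_{F,\,a+\sigma(F)}\leq c$. Then $F'=e^X.F$ lies
in $\M$, and
\[
   \tau(F')\leq2a\,\tau(F),\qquad
   |\xi|_{F'}\leq2(2a)^\ell|\xi|_F\quad(\xi\in\fg_\CC).
\]
\end{cor}
\begin{proof}
For $c$ small, the conditions $\lambda\geq\sigma(F)$ and
$\|X\|_{F,\lambda}\leq c$ imply
\[
   F'\in\M,\qquad|\sigma(F')-\sigma(F)|\leq\lambda/2,\qquad
   \|\xi\|_{F',\lambda}\leq2\|\xi\|_{F,\lambda}.
\]
Indeed, \eqref{eq:scale} and Lemma~\ref{lem:compact} reduce this to $\lambda=1$
and $F\in\K$, where it holds by continuity and compactness. Take
$\lambda=a+\sigma(F)$, so that $\tau(F)\leq\lambda\leq a\tau(F)$. Then
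$\tau(F')\leq\tau(F)+\lambda/2\leq2a\tau(F)$. Also
$a\tau(F')\geq a+\sigma(F')\geq\lambda/2$, so \eqref{eq:compare} gives
\[
   |\xi|_{F'}\leq(2a)^\ell\|\xi\|_{F',\lambda}
   \leq2(2a)^\ell\|\xi\|_{F,\lambda}\leq2(2a)^\ell|\xi|_F.\qedhere
\]
\end{proof}

\subsection{Variations of mixed Hodge structure}\label{ss:input}
An \emph{admissible nilpotent orbit} $(N_1,\dots,N_r;F)$ consists of commuting
nilpotent elements $N_j\in\fg_\RR$ and a point $F\in\check\M$ such that
$N_jF^p\subseteq F^{p-1}$, $e^{iN(y)}.F\in\M$ when all $y_j$ are large, and the
relative weight filtration $M(N(y),W)$ exists for all $y\in\RR^r_{\geq0}$. We
use the following standard facts. The first three are reviewed in
\cite[\S2]{BP}.

\begin{itemize}
\item[(I)] \cite{S,SZ,Ka} For $\mathcal V$ as in Theorem~\ref{thm:main}, the
map $\psi$ of \eqref{eq:psi} extends holomorphically to
$\Delta^r\to\check\M$, and $(N_1,\dots,N_r;F_\infty)$ is an admissible
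nilpotent orbit.

\item[(II)] \cite{S,CK1,SZ,Ka} For an admissible nilpotent orbit,
$M=M(N(y),W)$ is independent of $y\in\RR^r_{>0}$. The pair $(F,M)$ is a mixed
Hodge structure, with substructures $W_k$ and $(-1,-1)$-morphisms $N_j$. It
induces a mixed Hodge structure on $\fg_\RR$, and one on each $\gr^W_w$ which
is polarized by every such $N(y)$.

\item[(III)] \cite[(2.20)]{CKS} There is an element $\delta\in\fg_\RR$,
commuting with the $N_j$, such that $(\hat F,M)=(e^{-i\delta}.F,M)$ is split
over $\RR$ and again has the properties in (II). Let $Y$ be the real
endomorphism acting as $p+q$ on $I^{p,q}_{(\hat F,M)}$. Then $\delta$ is a sum
of eigenvectors of $\ad Y$ with eigenvalues $\leq-2$.

\item[(IV)] \cite[(3.12)]{CKS}, \cite[(6.24)]{S} If $N=N(y)$ with
$y\in\RR^r_{>0}$, then $e^{iN}.\hat F\in\M$. Let $n$ and $H$ act on $\gr^W_w$
as $N$ and $Y-w$. They are infinitesimal isometries of the polarizing form,
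and for the Hodge metric of $e^{iN}.\hat F$ the triple $(n,H,n^*)$ is an
$sl_2$-triple: $[H,n]=-2n$ and $[n^*,n]=H$.
\end{itemize}

Fact (IV) is a reading of the Lefschetz decomposition. Each $\gr^W_w$ is an
orthogonal sum of pieces $P\otimes\mathrm{Sym}^k(\RR e\oplus\RR\,ne)$, where
$n=H=0$ on $P$, $He=e$, and $e,ne$ are orthonormal.

\section{Norm estimates}

\subsection{Split Orbits}
Keep the notation of (III) and (IV), and put $F_t=e^{itN}.\hat F$ for $t>0$.
The endomorphism $Y$ preserves $W$ and $\hat F$, and $[Y,N_j]=-2N_j$. Thus
$t^{-Y/2}$ is a similitude of ratio $t$ which moves $F_1$ to $F_t$. By
\eqref{eq:scale},
\begin{equation}\label{eq:flow}
   \sigma(F_t)=t\,\sigma(F_1),\qquad
   \|X\|_{F_t,\,t\lambda}=t^{m/2}\|X\|_{F_1,\lambda}
   \quad\text{if }[Y,X]=mX.
\end{equation}
The next lemma is a quantitative form of the inclusion
$\ker(\ad N)\cap W_k\gl\subseteq M_k\gl$. Weight components $X^{(k)}$ are taken
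with respect to $(F_1,W)$.

\begin{lem}\label{lem:split}
There is a constant $C_0$, depending only on $\M$, such that if $X\in\fg_\CC$
satisfies $[N,X]=0$ and $[Y,X]=mX$, then
\[
   \|X\|^2_{F_1,\lambda}\leq C_0^2\sum_{k\geq m}\lambda^k\|X^{(k)}\|_{F_1}^2
   \qquad\text{for all positive }\lambda\geq\sigma(F_1).
\]
In particular, $m\leq0$ unless $X=0$.
\end{lem}
\begin{proof}
Transporting all the data by a similitude, we may assume that $\lambda=1$ and
$F_1\in\K$. Norms are taken at $F_1$, and ``bounded'' means bounded in terms of
$\M$ alone. Let $E$ act as $p+q$ on $I^{p,q}_{(F_1,W)}$. Identifying $V_\CC$
with $\gr^WV_\CC$ by $E$, we have $N^{(0)}=n$ and $Y^{(0)}=E+H$. These are
bounded: by (IV), $H$ is self-adjoint with eigenvalues of modulus less than
$\dim V$, and $2\|n\|^2=\Tr(H[n^*,n])=\Tr H^2$.

\smallskip
\emph{Step 1: $N^{(-1)}=Y^{(-1)}=0$.} (Compare Deligne's lemma on gradings
in~\cite{KP}.) In this step, types refer to $(\hat F,M)$. Split mixed Hodge
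structures form a semisimple category, so $W$ has a real grading $E'$ of type
$(0,0)$. Then $[N,E']\in W_{-1}\gl$ is real of type $(-1,-1)$. On
$\gr^W_{-1}\gl$, the map $\ad n$ is a bijection from the $1$-eigenspace of
$\ad H$ to the $(-1)$-eigenspace, and hence from type $(0,0)$ to type
$(-1,-1)$. After changing $E'$ by a real element of $W_{-1}\gl$ of type
$(0,0)$, we therefore have $[N,E']\in W_{-2}\gl$.

Now $\Ad(e^{iN})E'-E$ lies in $F_1^0\gl\cap W_{-1}\gl$. Its class in
$\gr^W_{-1}\gl$ is that of $E'-E$, which is real by \eqref{eq:conj}. A Hodge
structure of weight $-1$ has no non-zero real vector in $F^0$, so $E\equiv E'$
modulo $W_{-2}\gl$. Since $[E',Y]=0$, both $[E,N]$ and $[E,Y]$ lie in
$W_{-2}\gl$, as claimed.

\smallskip
\emph{Step 2: $N$ and $Y$ are bounded.} The element $Z=\Ad(e^{iN})Y=Y+2iN$
preserves $W$ and $F_1$, and $\bar Z=Z-4iN$ lies in $F_1^{-1}\gl$. For every
$F\in\M$ we have
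\[
   F^0\gl\cap\overline{F^{-1}\gl}\cap W_{-2}\gl=0,
\]
because $F^0\cap\overline{F^{-1}}=0$ in a Hodge structure of weight $\leq-2$.
So $\|A^{(0)}+A^{(-1)}\|_F$ has a positive lower bound on the compact set of
pairs $(F,A)$ with $F\in\K$, $A\in F^0\gl\cap\overline{F^{-1}\gl}\cap W_0\gl$
and $\|A\|_F=1$. As $Z^{(0)}$ is bounded and $Z^{(-1)}=0$, it follows that $Z$
is bounded. So are its real and imaginary parts, since $F_1\in\K$.

\smallskip
\emph{Step 3.} Let $k<m$, and put
\[
   \xi=X^{(k)},\qquad u=[n,\xi],\qquad v=[H,\xi]-(m-k)\xi.
\]
By Step 2, the weight $k$ components of the equations $[N,X]=0$ and $[Y,X]=mX$
show that $\|u\|+\|v\|\leq C\sum_{j>k}\|X^{(j)}\|$. From $H=[n^*,n]$ we get
$\langle[H,\xi],\xi\rangle=\|[n,\xi]\|^2-\|[n^*,\xi]\|^2\leq\|u\|^2$. Therefore
\[
   \|\xi\|^2\leq(m-k)\|\xi\|^2\leq\|u\|^2+\|v\|\,\|\xi\|,
\]
and so $\|X^{(k)}\|\leq\|u\|+\|v\|\leq C\sum_{j>k}\|X^{(j)}\|$. Descending
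induction on $k$ gives the inequality. The last assertion holds because
$X^{(k)}=0$ for $k>0$.
\end{proof}

\begin{cor}\label{cor:contract}
If $X$ is as in Lemma~\ref{lem:split} and $1\leq a\leq t$, then
\[
   \|X\|_{F_t,\,a+\sigma(F_t)}\leq C_0\,a^{m/2}\,|X|_{F_1}.
\]
\end{cor}
\begin{proof}
We may assume $m\leq0$. Put $\lambda=\sigma(F_1)+a/t$ and $\tau=\tau(F_1)$, so
that $\lambda\leq\tau$ and $t\lambda\geq a\tau$. By \eqref{eq:flow}, the square
of the left side is $t^m\|X\|^2_{F_1,\lambda}$. Apply the lemma, and note that
$t^m\lambda^k=(t\lambda)^m\lambda^{k-m}\leq a^m\tau^k$ for $k\geq m$.
\end{proof}

\subsection{Nilpotent Orbits}
For $1\leq j\leq r+1$, let $\fz_j$ be the centralizer of $N_1,\dots,N_{j-1}$ in
$\fg_\CC$. Thus $\fg_\CC=\fz_1\supseteq\dots\supseteq\fz_{r+1}$. Put
$N_*=N_1+\dots+N_r$.

\begin{thm}\label{thm:norm}
Let $(N_1,\dots,N_r;F)$ be an admissible nilpotent orbit such that
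$\theta_y=e^{iN(y)}.F$ lies in $\M$ for all $y\in\RR^r_{\geq0}$. There are
constants $C$ and $b\geq0$ such that, for
$y_1\geq\dots\geq y_r\geq y_{r+1}=0$ and $1\leq j\leq r+1$,
\[
   \tau(\theta_y)\leq C(1+y_1),\qquad
   |X|_{\theta_y}\leq C(1+y_j)^b\|X\|_o\quad(X\in\fz_j).
\]
\end{thm}
\begin{proof}
We use induction on $r$. For $r=0$ there is nothing to prove.

\smallskip
\emph{Large $y_r$.} Let $\delta$, $\hat F$ and $Y$ be as in (III); they do not
depend on $y$. Suppose that $t=y_r\geq1$ and take $N=N(y)/t$, so that
$\theta_y=e^{i\delta}.F_t$. By (IV), the induction hypothesis applies to
$(N_1,\dots,N_{r-1};e^{iN_*}.\hat F)$. The point of this orbit with coordinates
$y_j/t-1$ is $F_1$. Hence
\begin{equation}\label{eq:induct}
   \tau(F_1)\leq Cy_1/t,\qquad
   |X|_{F_1}\leq C(y_j/t)^b\|X\|_o\quad(X\in\fz_j,\ j\leq r).
\end{equation}
In particular, $|X|_{F_1}\leq C\|X\|_o$ on $\fz_r$, and so on $\fz_{r+1}$.

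We first prove the required bounds at $F_t$. By \eqref{eq:flow},
$\tau(F_t)\leq t\,\tau(F_1)\leq Cy_1$. Since $\ad Y$ preserves each $\fz_j$, it
is enough to treat $X\in\fz_j$ with $[Y,X]=mX$. Increase $b$ so that
$b\geq m/2+\ell$ for all eigenvalues $m$. If $j\leq r$, then \eqref{eq:flow},
\eqref{eq:compare} and \eqref{eq:induct} give
\[
   |X|_{F_t}=t^{m/2}\|X\|_{F_1,\,\sigma(F_1)+1/t}
   \leq t^{m/2+\ell}|X|_{F_1}\leq Cy_j^b\|X\|_o.
\]
If $j=r+1$, Corollary~\ref{cor:contract} with $a=1$ gives
$|X|_{F_t}\leq C_0|X|_{F_1}\leq C\|X\|_o$.

The eigencomponents of $\delta$ lie in $\fz_{r+1}$ and have $m\leq-2$. So
Corollary~\ref{cor:contract} also gives
\[
   \|\delta\|_{F_t,\,a+\sigma(F_t)}\leq C/a\qquad(1\leq a\leq t),
\]
with $C$ independent of $a$ and $y$. Fix $a\geq1$ with $C/a\leq c$. For
$y_r\geq a$, Corollary~\ref{cor:perturb} transfers the bounds from $F_t$ to
$\theta_y=e^{i\delta}.F_t$.

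\smallskip
\emph{Bounded $y_r$.} By compactness, it remains to treat $y_r$ near a given
$t\in[0,a]$. Apply the induction hypothesis to
$(N_1,\dots,N_{r-1};e^{itN_*}.F)$, and let $F'$ be the point of this orbit with
coordinates $y_j-y_r$. Then $|X|_{F'}\leq C\|X\|_o$ on
$\fz_r\supseteq\fz_{r+1}$, and all the required bounds hold at $F'$. Moreover
$\theta_y=e^{i(y_r-t)N_*}.F'$, and $|N_*|_{F'}\leq C$ because $N_*\in\fz_r$.
When $|y_r-t|\leq c/C$, Corollary~\ref{cor:perturb}, with its parameter equal
to $1$, transfers the bounds from $F'$ to $\theta_y$.
\end{proof}

\section{Distance estimates}

We now prove Theorem~\ref{thm:main}. There are finitely many orderings of the
variables, so we may assume that $y_1\geq\dots\geq y_r$.

\subsection{Local Normal Form}
The subalgebra $\mathfrak q=\bigoplus_{p<0}\fg^{p,q}_{(F_\infty,M)}$ is a
complement in $\fg_\CC$ to the stabilizer of $F_\infty$. Near $s=0$ we can thus
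write $\psi(s)=e^{\Gamma(s)}.F_\infty$, with $\Gamma$ holomorphic,
$\mathfrak q$-valued and zero at the origin.

\begin{lem}[cf.\ {\cite[(2.6)]{CK2}}]\label{lem:commute}
If $s_1=\dots=s_{j-1}=0$, then $\Gamma(s)\in\fz_j$.
\end{lem}
\begin{proof}
Horizontality of $F(z)$ in the variable $z_k$ says that
\[
   e^{-\ad\Gamma}N_k+2\pi i\,s_k\,e^{-\Gamma}
   \frac{\partial}{\partial s_k}e^{\Gamma}\in F_\infty^{-1}\fg_\CC.
\]
By continuity this also holds on $s_k=0$, where it gives
$e^{-\ad\Gamma}N_k-N_k\in F_\infty^{-1}\fg_\CC$. This difference lies in
$\bigoplus_{p\leq-2}\fg^{p,q}_{(F_\infty,M)}$, so it vanishes. Hence on
$s_k=0$, the element $N_k$ commutes with the unipotent element $e^\Gamma$, and
therefore with $\Gamma$.
\end{proof}

\subsection{Twisted and Standard Metrics}
Choose $\alpha\geq1$ such that $\theta(iy)\in\M$ when all $y_j\geq\alpha$, and
apply Theorem~\ref{thm:norm} to $F=e^{i\alpha N_*}.F_\infty$. The operator
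$\Ad(e^{iN(y)})$ preserves $\fz_j$, and its restriction to $\fz_j$ is a
polynomial in $y_j,\dots,y_r$ alone. The element $e^{N(x)}$ is a similitude of
ratio $1$. Thus there is a $\beta$ such that, for $y_r\geq\alpha$ and
$j\leq r$,
\begin{equation}\label{eq:orbit}
   \tau(\theta(z))\leq Cy_1,\qquad
   |\Ad(e^{N(z)})X|_{\theta(z)}\leq Cy_j^\beta\|X\|_o\quad(X\in\fz_j).
\end{equation}

For $0\leq u\leq1$, put
\[
   \Gamma_j(u)=\Gamma(0,\dots,0,us_j,s_{j+1},\dots,s_r),\qquad
   \gamma_j(u)=e^{N(z)}e^{\Gamma_j(u)}.F_\infty.
\]
Traversed in the order $\gamma_r,\dots,\gamma_1$, these arcs join $\theta(z)$
to $F(z)$. By Lemma~\ref{lem:commute}, $\Gamma_j(u)\in\fz_j$. Its derivative
lies in $\fz_j$ as well, and is $O(|s_j|)$. By integration, $\Gamma_j(u)$ is a
sum over $k\geq j$ of elements of $\fz_k$ of size $O(|s_k|)$. Therefore
\eqref{eq:orbit} gives
\[
   |\Ad(e^{N(z)})\Gamma_j(u)|_{\theta(z)}
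   \leq C\sum_k y_k^\beta e^{-2\pi y_k},
\]
which is at most $c$ after increasing $\alpha$. Since
$\gamma_j(u)=\exp\bigl(\Ad(e^{N(z)})\Gamma_j(u)\bigr).\theta(z)$,
Corollary~\ref{cor:perturb} with $a=1$ shows that $\gamma_j$ lies in $\M$, and
that
\begin{equation}\label{eq:path}
   \tau(\gamma_j(u))\leq Cy_1,\qquad
   |\cdot|_{\gamma_j(u)}\leq C\,|\cdot|_{\theta(z)}\ \text{ on }\fg_\CC.
\end{equation}

The velocity of $\gamma_j$ is generated by $\Ad(e^{N(z)})\xi$, where
$\xi=(\frac{d}{du}e^{\Gamma_j})e^{-\Gamma_j}$ lies in the Lie algebra $\fz_j$
and is $O(|s_j|)$. By \eqref{eq:orbit} and \eqref{eq:path}, the twisted and
standard lengths of $\gamma_j$ satisfy
\begin{equation}\label{eq:length}
   \operatorname{length}_\tau(\gamma_j)\leq Cy_j^\beta e^{-2\pi y_j},\qquad
   \operatorname{length}(\gamma_j)\leq Cy_1^\ell\,y_j^\beta e^{-2\pi y_j}.
\end{equation}
Summing over $j$ proves parts (a) and (b).

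\subsection{Unipotent Variations}
If $\mathcal V$ is unipotent, each $N_k$ is zero on $\gr^W$. Then $M(N_k,W)=W$,
so $N_k\in W_{-2}\gl$. For $k<j$, the real element $N_k$ commutes with
$e^{N(z)}e^{\Gamma_j(u)}$ and is therefore horizontal at $\gamma_j(u)$. Hence
it is a $(-1,-1)$-morphism of $(\gamma_j(u),W)$.

Let $z'=(z_j,\dots,z_j,z_{j+1},\dots,z_r)$. Then
$N(z'-z)\in\Lambda_{\gamma_j(u)}$ for all $u$, so $\gamma_j$ has the same
standard length as $e^{N(z'-z)}.\gamma_j$. The latter is the $j$-th arc
attached to $z'$. By \eqref{eq:length} at $z'$, its length is at most
$Cy_j^{\ell+\beta}e^{-2\pi y_j}$. Summing over $j$ and increasing $\beta$
proves part (c), and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Archimedean Heights}

Suppose that $\mathcal V$ is of biextension type: its weights are $0,-1,-2$,
with $\gr^W_0=\ZZ(0)$ and $\gr^W_{-2}=\ZZ(1)$. Then $\Lambda_F=W_{-2}\gl$ is
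the line spanned by the real map $\mu$ which sends the generator of $\ZZ(0)$ to
that of $\ZZ(1)$. The biextension metric of Hain~\cite{H} is
$|\mathcal V|=e^{-\phi}$, where $\phi(s)$ is the unique real number for which
$e^{-i\phi\mu/2\pi}.F(z)$ is split (cf.\ \cite[\S5]{HP}).

\begin{cor}[{\cite[\S5]{HP}}]
If $\mathcal V\to\Delta^{*r}$ is admissible, of biextension type, and has
unipotent monodromy, then $\phi\in L^1_{loc}(\Delta^r)$.
\end{cor}
\begin{proof}
Write $\epsilon(F(z))=\kappa\mu$. Since $e^{\operatorname{Re}(\kappa)\mu}$
belongs to $G_\RR$, it preserves the split locus, and so
$\phi=2\pi\operatorname{Im}\kappa$. The norm $\|\mu\|_F$ does not depend on
$F$. By \eqref{eq:path} at $\gamma_1(1)=F(z)$,
\[
   |\phi|\leq C\tau(F(z))\leq C\max_j\bigl|\log|s_j|\bigr|
\]
near the origin, and the right side is integrable. At any other point of
$\Delta^r$, recenter the coordinates and take $N_j=0$ for the variables that do
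not degenerate there.
\end{proof}

\end{document}
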